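\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newenvironment{enumeratea}{\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]}{\end{enumerate}}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\pr}{\mathbb P}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}

\begin{document}
\title{All Scaling Limits of the Complete Feedback Card Guessing Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

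\begin{abstract}
We determine the fluctuations of the optimal score $T$ in complete feedback card guessing for arbitrary multiplicities $m=m_1\ge\dots\ge m_n$.
The only assumption is that $\var T\to\infty$.
The centered score is then asymptotically a sum of two independent terms.
One is a centered, weighted local time of ties for the lead among $n$ Brownian motions started at $\log m_i$.
The other is Gaussian with variance $\E T-m$.
We list all limit laws and find the order of $1+\var T$ for every deck.
For equal multiplicities and fixed $n\ge3$, this solves the open problem of finding the limit of $(T-m)/\sqrt m$.
We obtain the exact upper tail asymptotics of that limit for every $n$.
For three types, we compute its distribution function in closed form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

A deck contains $m_i$ cards of type $i$, where $m=m_1\ge m_2\ge\dots\ge m_n\ge1$ and $n\ge2$.
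The cards are put in uniformly random order and turned over one by one.
Before each card is shown, a player names a type.
The expected number of correct guesses is largest if the player always names a \emph{leader}, that is, a type with the most cards left~\cite{DG81}.
Let $T$ be the score of this strategy.
We write $T_{n,m}$ when all multiplicities equal $m$.
By symmetry, the law of $T$ does not depend on how ties are broken, so we take the leader with the smallest label.
Two statistical problems ask for this law.

\smallskip\textbf{Clinical trials.}
Types are treatments, and multiplicities are the sizes of the arms.
The score counts the assignments that an unblinded investigator can foresee~\cite{BH57}.
A trial usually has few arms and many subjects.

\smallskip\textbf{Tests with feedback.}
In taste tests and card experiments, $T$ is the score of a subject who has no skill but counts cards~\cite{DG81}.
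A significance level is an upper tail probability of $T$.

\smallskip
Limit laws were known at two extremes.
For two types they are explicit and not Gaussian~\cite{KP23}.
For equal multiplicities and $n\to\infty$, Dey and Manthripragada~\cite{DM26} proved a Gaussian limit, extending~\cite{OT23}.
They leave the case of fixed $n\ge3$ open.
Bosio, Kuba and Stufler~\cite{BKS24} pose the same problem and note that even the moments beyond the mean are unknown.
We solve this problem as part of a limit theorem for all decks.

\subsection{Main results}
Let $B_1,B_2,\dots$ be independent standard Brownian motions.
Given $0=a_1\le a_2\le\dots\le\infty$, put $X_i=B_i-a_i$.
A particle with $a_i=\infty$ is absent.
Define
\begin{equation}\label{eq:MBL}
M(s):=\sup_iX_i(s),\qquad
\beta(s):=\sum_i\int_0^s\ind_{\{X_i=M\}}\,dB_i,\qquad
L:=M-\beta .
\end{equation}
With finitely many particles, $\beta$ is a Brownian motion, and $L$ is continuous and nondecreasing by Tanaka's formula.
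The process $L$ grows only when the lead is tied.
We call it the \emph{lead local time}.

For a deck, let $d_i:=\log(m/m_i)$, with $d_i=\infty$ for $i>n$.
Set
\[
\Delta:=\E T-m,\qquad
h:=\max\Bigl\{x\in[0,m]:\sum_{i=2}^ne^{-xd_i^2/2}\ge\tfrac12\Bigr\},\qquad
\Lambda:=\int_0^\infty\frac{dL(s)}{s+1/m},
\]
where $L$ is built from $a_i=d_i$.
Throughout, $Z$ is a standard normal variable independent of everything else, and $\mathcal W_p$ is the $L^p$ Wasserstein distance between laws.

\begin{thm}[Approximation for all decks]\label{thm:all}
With absolute implied constants, every deck satisfies
\begin{equation}\label{eq:varorder}
1+\var T\asymp1+h+\Delta .
\end{equation}
For every $p\ge1$ and every sequence of decks with $\var T\to\infty$,
\begin{equation}\label{eq:approx}
\mathcal W_p\bigl(T-\E T,\ \Lambda-\E\Lambda+\sqrt\Delta\,Z\bigr)=o\bigl(\sqrt{\var T}\bigr).
\end{equation}
\end{thm}

We next list the limit laws.
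Let $\theta,\zeta\in[0,\infty]$ and let $a=(a_i)$ be as above.
Call $(\theta,a,\zeta)$ \emph{admissible} if $\sum_ie^{-a_i^2/2s}<\infty$ for $0<s<\zeta$, and either $\theta>0$ or $\min(a_2,\zeta)>0$.
Use~\eqref{eq:MBL} before time $\zeta$, and continue $\beta$ after $\zeta$ with independent Brownian increments.
Define
\begin{equation}\label{eq:Gamma}
\Gamma(\theta,a,\zeta):=\int_0^\infty\frac{\bar L(s)}{(s+\theta)^2}\,ds,\qquad
\bar L(s):=\bigl(M(s)-\E M(s)\bigr)\ind_{\{s<\zeta\}}-\beta(s),
\end{equation}
with $\Gamma=0$ if $\theta=\infty$.
Section~\ref{ssec:exist} shows that the integral converges.

A sequence of decks has \emph{profile} $(\theta,a,\zeta,\sigma)$ at scale $V\to\infty$ if $(\theta,a,\zeta)$ is admissible,
\[
V/m\to\theta,\qquad \sqrt V\,d_i\to a_i\ \text{ for each }i,\qquad \Delta/V\to\sigma^2<\infty,
\]
and the sum
\begin{equation}\label{eq:G}
G(s):=\sum_{i=1}^ne^{-Vd_i^2/2s}
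\end{equation}
stays bounded for each $s<\zeta$ and tends to infinity for each $s>\zeta$.

\begin{thm}[Classification of limit laws]\label{thm:class}\leavevmode
\begin{enumeratea}
\item If a sequence of decks has profile $(\theta,a,\zeta,\sigma)$ at scale $V$, then
\[
\frac{T-\E T}{\sqrt V}\Longrightarrow\Gamma(\theta,a,\zeta)+\sigma Z,
\]
and all moments converge.
\item Every sequence with $\var T\to\infty$ has a subsequence with a profile at scale $V=h+\Delta$. The corresponding limit is nondegenerate.
\item If $(\theta,a,\zeta)$ is admissible, $\theta<\infty$ and $\sigma\ge0$, then $(\theta,a,\zeta,\sigma)$ is the profile of some sequence of decks.
\end{enumeratea}
\end{thm}

\begin{rem}
Take equal multiplicities and $n\to\infty$.
Then $V=h+\Delta=\E T$.
Every subsequential profile has $\zeta=0$ and $\sigma^2=1-1/\theta$, and $\Gamma$ is normal with variance $1/\theta$.
This recovers the central limit theorem of~\cite{DM26} and the relation $\var T\sim\E T$, though not the rate proved there.
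\end{rem}

For a fixed number of types, only the local time survives.
Let $S_{n,m}$ be the compensator of $T_{n,m}$, that is, the sum over all rounds of the conditional probability of a correct guess.

\begin{thm}[Fixed number of types]\label{thm:fixed}
Fix $n\ge2$. Build $M$ and $L$ from $n$ particles started at $0$, and let $\bar B=n^{-1}\sum_{i\le n}B_i$. As $m\to\infty$,
\[
\Bigl(\frac{T_{n,m}-m}{\sqrt m},\frac{S_{n,m}-m}{\sqrt m}\Bigr)\Longrightarrow
\Bigl(\Lambda_n,\int_0^\infty\frac{M(s)-\bar B(s)}{(1+s)^2}\,ds\Bigr),\qquad
\Lambda_n:=\int_0^\infty\frac{dL(s)}{1+s}.
\]
All moments of the first coordinate converge.
The variable $\Lambda_n$ is the total lead local time of $n$ independent standard Brownian bridges.
As $x\to\infty$,
\begin{equation}\label{eq:tail}
\pr(\Lambda_n>x)\sim\frac{2}{n\sqrt{n-1}}\Bigl(\frac{\sqrt{8\pi}\,x}{n-1}\Bigr)^{n-2}\exp\Bigl(-\frac{nx^2}{2(n-1)}\Bigr).
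\end{equation}
\end{thm}

The three-type limit has a closed form.
Let $\Phi$ be the standard normal distribution function.

\begin{thm}[Three types]\label{thm:three}
For every $x\ge0$,
\[
\lim_{m\to\infty}\pr\bigl(T_{3,m}>m+x\sqrt m\bigr)=\pr(\Lambda_3>x)
=e^{-x^2}+\frac{2\sqrt\pi}{3}\,x\Bigl(e^{-3x^2/4}\,\Phi\bigl(x/\sqrt2\bigr)-\Phi\bigl(-\sqrt2\,x\bigr)\Bigr).
\]
In particular,
\[
\frac{\var T_{3,m}}{m}\longrightarrow1+\frac{16\pi}{27\sqrt3}-\frac{9\pi}{16}\approx0.3077 .
\]
\end{thm}

\begin{rem}
We do not obtain a closed form for $n\ge4$.
We also do not treat sequences with bounded variance.
For those, $T-m$ is a tight integer-valued sequence by~\eqref{eq:varorder}, so there is nothing to rescale.
\end{rem}

\subsection{Heuristics and idea of the proof}
The proofs have four ingredients.

\smallskip\noindent i.~\textbf{A discrete Tanaka formula.}
Give the cards exponential lifetimes.
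After a change of time and scale, the remaining counts are independent martingales.
The score gains on $m$ only when the lead is tied.
As a result, $T-m$ is exactly a weighted integral of the increasing part of the maximum of these martingales.

\smallskip\noindent ii.~\textbf{Few contenders, then many.}
Before time $\zeta$, boundedly many types compete for the lead, and they behave like Brownian motions.
After $\zeta$, so many types compete that the maximum stops fluctuating.
From then on, the score collects only Poisson noise.

\smallskip\noindent iii.~\textbf{The mean controls the number of types.}
A Brownian approximation fails for types that can lead only through a large deviation.
If there were enough of them to matter, a harmonic sum would make $\Delta$ much larger than $V$.
This is why no assumption on the deck is needed.

\smallskip\noindent iv.~\textbf{A wedge of angle $\pi/3$.}
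Three ranked Brownian motions form a reflected Brownian motion in this wedge.
A transform of its boundary local time solves a difference equation.
At this angle the equation also has a polynomial solution.
Subtracting it and applying Liouville's theorem determines the law of $\Lambda_3$.

\subsection{Related literature}
Blackwell and Hodges~\cite{BH57} introduced the two-type game.
Diaconis and Graham~\cite{DG81} found the mean for fixed $n$.
Means for growing $n$ are due to He and Ottolini~\cite{HO23}, Ottolini and Steinerberger~\cite{OS22}, and Dey and Manthripragada~\cite{DM26}.

Kuba and Panholzer~\cite{KP23} give the two-type limit laws in all ranges of $(m_1,m_2)$.
The equal case reads $\pr(\Lambda_2>x)=e^{-x^2}$.
Ottolini and Tripathi~\cite{OT23} proved a central limit theorem for bounded multiplicities, provided a positive fraction of the types have the maximal one.
Both papers express the excess score through ties for the lead.
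For three types, \cite{BKS24} treats the guesses made while all three counts agree.
These are of logarithmic order.
The closest earlier result is the following.

\begin{thm}[Dey and Manthripragada~\cite{DM26}]
If $n\to\infty$ and $m=m_n$ is arbitrary, then $\var T_{n,m}\sim\E T_{n,m}$ and $T_{n,m}$ is asymptotically normal.
If $n$ is fixed and $m\to\infty$, then $(S_{n,m}-m)/\sqrt m$ converges in law to an integral functional of Brownian bridges.
\end{thm}

We borrow three ideas from~\cite{DM26}.
They are the split into martingale and compensator, the expression of the compensator through independent binomials and hitting times, and the use of tail ratios to concentrate a maximum.

The exponential eigenfunction in Section~\ref{ssec:tail} corresponds to the stationary law of the Atlas model~\cite{PP08}.
Ye and Grebenkov~\cite{YG25} use its planar version to study large local times in a wedge.
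The function $\Psi_0$ in Section~\ref{sec:three} is of the kind introduced by Malyuzhinets~\cite{Mal58} for diffraction by a wedge.
Functional equations for stationary reflected Brownian motion, and their reduction by particular solutions, appear in~\cite{FR19,BEFHR}.

\subsection{Notation}
We write $r_i=m_i/m=e^{-d_i}$ and $\mathcal H_J=\sum_{j\le J}1/j$.
An exponent $x/2s$ means $x/(2s)$.
The $L^p$ norm is $\|\cdot\|_p$, and $\Longrightarrow$ is convergence in law.
The predictable quadratic variation of a martingale $U$ is $\langle U\rangle$.
The index of a sequence of decks is suppressed, and ``eventually'' refers to this index.
The positive constants $c,C$ do not depend on it, and their values may vary.

\subsection{Organization of the paper}
Section~\ref{sec:clock} contains identities and bounds valid for every deck.
Section~\ref{sec:conv} proves convergence under a profile.
Section~\ref{sec:compact} completes the classification and deduces Theorem~\ref{thm:all}.
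Sections~\ref{sec:fixed} and~\ref{sec:three} treat fixed $n$ and $n=3$.

\section{Exponential Clocks and a Discrete Tanaka Formula}\label{sec:clock}

\subsection{Setup}
Give the cards independent $\mathrm{Exp}(1)$ lifetimes, and reveal each card when it dies.
Fix a scale $V>0$ and put $\vt=V/m$.
We replace the clock time $t$ by $s=\vt(e^t-1)$, so that $dt=ds/(s+\vt)$.
Let $R_i(s)$ be the number of living cards of type $i$, and let $(\mathcal F_s)$ be the natural filtration.
The processes $R_i$ are independent, and
\[
R_i(s)\sim\Bin\Bigl(m_i,\frac{\vt}{s+\vt}\Bigr),\qquad
\E R_i(s)=r_ik(s),\qquad k(s):=me^{-t}=\frac V{s+\vt}.
\]
Put $W=\max_iR_i$, and let $T(s)$ be the score by time $s$.
This is a counting process with intensity $W(s-)/(s+\vt)$.
The part of its compensator after time $s$ is
\begin{equation}\label{eq:S}
S(s):=\int_s^\infty\frac{W(u)}{u+\vt}\,du=\sum_{j=1}^m(\tau_j-t)_+ ,
\end{equation}
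where $\tau_j$ is the clock time at which $W$ falls below $j$.
In particular, $\E T=\E S(0)$.
Since $\E W-k\le\sum_i(\var R_i)^{1/2}\le n\sqrt k$, integration over $t$ gives
\begin{equation}\label{eq:crude}
0\le\Delta\le2n\sqrt m .
\end{equation}

\subsection{Two bounds for arbitrary decks}

\begin{lem}[Concentration]\label{lem:conc}
For $p\ge2$ there is $C_p$, depending only on $p$, such that for all $s\ge0$,
\[
\|W(s)-\E W(s)\|_p+\|S(s)-\E S(s)\|_p\le C_p\bigl(1+\E W(s)\bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
The variable $W=W(s)$ is a function of independent survival indicators.
Removing a living card lowers it by at most one, and at most $W$ cards have this effect.
Thus $W$ is self-bounding.
By~\cite[Theorem 6.12]{BLM13},
\[
\pr(|W-\E W|\ge x)\le2\exp\bigl(-x^2/(2\E W+x)\bigr).
\]
This bounds the first term.

A product of $\mathrm{Exp}(1)$ laws satisfies $\var f\le4\E|\nabla f|^2$; see~\cite{BL97}.
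Apply this to the signed power $p/2$ of $f-\operatorname{median}(f)$, and use H\"older's inequality.
The result is $\|f-\E f\|_p\le C_p\|\,|\nabla f|\,\|_p$.
Now $S(s)$ is a Lipschitz function of the lifetimes.
The $\tau_j$ are lifetimes of distinct cards, and exactly $W(s)$ of them exceed $t$.
Hence $|\nabla S(s)|^2=W(s)$ almost everywhere by~\eqref{eq:S}.
The second bound follows from the first.
\end{proof}

\begin{lem}[The mean controls the number of types]\label{lem:count}
For $1\le J\le m$, let $D_J:=\sum_{i:\,m_i\ge J}r_i^J$. Then
\[
\log D_J\le2\Delta/\mathcal H_J+C_J,
\]
where $C_J$ depends only on $J$.
\end{lem}

\begin{proof}
We may assume $D_J\ge(4J)^J$.
Let $\tau_j'\le\tau_j$ be the clock time at which $R_1$ falls below $j$.
Since $\E\sum_j\tau_j'=m$, we have $\Delta=\sum_{j\le m}\E(\tau_j-\tau_j')$.

Fix $j\le J$ and put $q=2jD_J^{-1/j}/m\le1/(2m)$.
If $m_i\ge J$, then
\[
\pr(\Bin(m_i,q)=j)\ge(m_iq/j)^j(1-q)^m\ge\frac{(2r_i)^j}{2D_J}\ge\frac{r_i^J}{D_J}.
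\]
These lower bounds sum to one.
By independence, the event $\{\tau_j>\log(1/q)\}$ has probability at least $1-e^{-1}\ge1/2$.
Also $\pr(\tau_j'>\log m+x)\le e^{-x}$, so $\E(\tau_j'-\log m)_+\le1$.
Restricting to that event gives
\[
\E(\tau_j-\tau_j')\ge\frac12\log\frac1{mq}-1=\frac{\log D_J}{2j}-\frac{\log(2j)}2-1 .
\]
Sum over $j\le J$.
\end{proof}

\subsection{The Tanaka formula}
Define
\[
Y_i(s):=\sqrt V\Bigl(\frac{R_i(s)}{k(s)}-1\Bigr)=\frac{(s+\vt)R_i(s)-V}{\sqrt V},\qquad Y:=\max_iY_i,
\]
and
\[
U(s):=\frac1{\sqrt V}\Bigl(\int_0^sW(u)\,du-\int_0^s(u+\vt)\,dT(u)\Bigr),\qquad A:=Y-U .
\]
The $Y_i$ and $U$ are martingales.
Their jumps at time $s$ have size $(s+\vt)/\sqrt V$, and
\begin{equation}\label{eq:brackets}
\langle Y_i\rangle_s=\int_0^s\frac{R_i(u)}{k(u)}\,du,\qquad
\langle U\rangle_s=\int_0^s\frac{W(u)}{k(u)}\,du .
\end{equation}
The product rule gives $dA=V^{-1/2}(s+\vt)\,d(T(s)+W(s))$.
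The maximum $W$ drops only when a card of the unique leader is drawn, and that card is guessed correctly.
Thus $T(s)+W(s)$ is nondecreasing and runs from $m$ to $T$.
It follows that $A$ is nondecreasing, $A(0)=0$, and
\begin{equation}\label{eq:tanaka}
\frac{T-m}{\sqrt V}=\int_0^\infty\frac{dA(s)}{s+\vt}=\int_0^\infty\frac{A(s)}{(s+\vt)^2}\,ds .
\end{equation}

We also need a version stopped at a time $s_0$.
Integrate by parts on $[0,s_0]$ and use $Y/(s+\vt)=(W-k)/\sqrt V$.
With $\Xi(s):=(T-T(s)-S(s))/\sqrt V$, this gives
\begin{equation}\label{eq:stopped}
\frac{T-m}{\sqrt V}=\int_0^{s_0}\frac{A(s)}{(s+\vt)^2}\,ds-\frac{U(s_0)}{s_0+\vt}+\Xi(s_0)+\frac{S(s_0)-k(s_0)}{\sqrt V}.
\end{equation}

\begin{lem}[The late martingale]\label{lem:late}
Fix $s\ge0$. Suppose that $V\to\infty$, $\E W(s)=O(V)$ and $\E S(s)/V\to\rho^2<\infty$.
Then $\Xi(s)$ is centered and bounded in every $L^p$.
It converges in law to $\rho Z$.
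It differs from a variable independent of $\mathcal F_s$ by a term that tends to zero in probability.
\end{lem}

\begin{proof}
Lemma~\ref{lem:conc} gives $S(s)/V\to\rho^2$ in every $L^p$.
For a martingale $N$ started at zero with jumps bounded by $b$, Burkholder's inequality gives
\begin{equation}\label{eq:burk}
\|N_\infty\|_p\le C_p\bigl(\|\langle N\rangle_\infty\|_{p/2}^{1/2}+b\bigr),\qquad p\ge2 .
\end{equation}
The variable $\Xi(s)$ is such a terminal value, with bracket $S(s)/V$ and $b=V^{-1/2}$.

By the time change theorem for counting processes~\cite[Chapter II]{Bre81}, we have $T-T(s)=\Pi(S(s))$ on an extended probability space.
Here $\Pi$ is a unit Poisson process independent of $\mathcal F_s$.
Since $S(s)/V\to\rho^2$, Doob's inequality shows that $\Xi(s)-(\Pi(\rho^2V)-\rho^2V)/\sqrt V\to0$ in probability.
\end{proof}

\section{Competition for the Lead and Proof of Theorem~\ref{thm:class}(a)}\label{sec:conv}

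\subsection{The limiting variable}\label{ssec:exist}
Let $(\theta,a,\zeta)$ be admissible and $s<\zeta$.
By the Borel--Cantelli lemma, only finitely many particles reach any given level by time $s$.
So $M$ is almost surely a finite maximum on $[0,s]$, and Tanaka's formula applies.
The union bound $\pr(M(s)>x)\le e^{-x^2/2s}\sum_ie^{-a_i^2/2s}$ for $x\ge0$ shows that $M(s)$ has all moments.
The Gaussian Poincar\'e inequality gives $\var M(s)\le s$.
Hence $\|\bar L(s)\|_2\le2\sqrt s$ for all $s$.

If $\theta=0$, then for small $s$ we also have
$\pr(L(s)>0)\le\sum_{i\ge2}e^{-a_i^2/4s}\le Ce^{-c/s}$.
H\"older's inequality then gives $\|\bar L(s)\|_2\le Ce^{-c/s}$.
In every case, \eqref{eq:Gamma} converges absolutely in $L^2$.

\subsection{Near and far types}
Until Section~\ref{ssec:proofa}, fix a sequence of decks with a profile in which $\theta<\infty$.
Then $m\to\infty$, and $k(s)\asymp V$ for each fixed $s>0$.
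Write $\alpha_i=\sqrt Vd_i$.
Since $\Delta=O(V)$, Lemma~\ref{lem:count} gives $D_1\le e^{CV}$.
It also gives the following statement:
\begin{equation}\label{eq:few}
\text{for every }\eta>0\text{ there is }J\text{ such that eventually }D_J\le e^{\eta V}.
\end{equation}

Given $\eps\in(0,1]$, call type $i$ \emph{near} if $d_i<\eps$, and \emph{far} otherwise.
By~\eqref{eq:few}, the number of near types is $e^{o(V)}$.
A near type satisfies
\[
(1-\eps)\alpha_i\le-Y_i(0)\le\alpha_i\le\eps\sqrt V .
\]
For every type, $Y_i(s)-Y_i(0)$ is a sum of independent centered variables.
They are bounded by $(s+\vt)/\sqrt V$ and have total variance $r_is$.
Bernstein's bound and Doob's inequality give
\begin{equation}\label{eq:bern}
\pr\Bigl(\sup_{u\le s}|Y_i(u)-Y_i(0)|\ge x\Bigr)\le2\exp\Bigl(-\frac{x^2}{2s+x(s+\vt)/\sqrt V}\Bigr).
\end{equation}

\begin{lem}[Far types]\label{lem:far}
Fix $\eps\in(0,1]$ and $s_0<\infty$, and put $b=e^{-\eps/2}$.
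There is $c>0$ such that eventually, for all $s\le s_0$,
\[
\pr\bigl(Y_i(u)\ge-(1-b)\sqrt V\text{ for some far }i\text{ and some }u\le s\bigr)\le e^{-ck(s)}.
\]
Moreover, far types contribute $o(1)$ to $G(s)$ for each fixed $s>0$.
\end{lem}

\begin{proof}
The event for type $i$ is $\sup_{u\le s}R_i(u)/k(u)\ge b$.
Write $k=k(s)$.
We have $\E e^{\lambda R_i(s)}\le\exp(r_ik(e^\lambda-1))$.
Apply Doob's inequality with $\lambda=d_i-\eps/2\ge d_i/2\ge\eps/2$.
The probability of the event is at most
\[
\exp\bigl(-kb(\lambda-1+e^{-\lambda})\bigr)\le e^{-3c'kd_i},
\]
where $c'>0$ depends only on $\eps$.
Take $J$ from~\eqref{eq:few} with $\eta=c'\eps/(s_0+\theta+1)$.
Eventually $bk\ge J$, $c'k\ge J$ and $\eta V\le c'\eps k$ for all $s\le s_0$.
Then the event is impossible when $m_i<J$.
The other far types contribute at most $D_Je^{-2c'\eps k}\le e^{-c'\eps k}$.

For the last claim, take $J$ from~\eqref{eq:few} with $\eta<\eps^2/4s$.
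Eventually every far type satisfies $e^{-Vd_i^2/2s}\le r_i^Je^{-Vd_i^2/4s}$.
Split the sum according to whether $m_i\ge J$.
It is at most
\[
D_Je^{-V\eps^2/4s}+D_1e^{-V\log^2(m/J)/4s}\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{The maximum before and after time $\zeta$}

\begin{lem}\label{lem:max}
Fix $s_0<\infty$ and $p\ge2$.
\begin{enumeratea}
\item We have $\E W(s)/k(s)\to1$ uniformly in $s\le s_0$. Eventually, for all $s\le s_0$,
\[
\|Y(s)-\E Y(s)\|_p+\|U(s)\|_p\le C_p\sqrt{s+\vt}.
\]
\item If $s<\zeta$ and $y>0$, then
$\displaystyle\lim_{K\to\infty}\limsup\ \pr\bigl(\sup_{i>K}\sup_{u\le s}Y_i(u)\ge-y\bigr)=0$.
\item If $s>\zeta$, then $Y(s)-\E Y(s)\to0$ in $L^2$.
\item If $\theta=0$, there are $\delta,c,C>0$ such that eventually $\|A(s)\|_p\le Ce^{-c/(s+\vt)}$ for all $s\le\delta$.
\end{enumeratea}
\end{lem}

\begin{proof}
(a) Take $\eps=1$ and fix $\eta>0$.
By~\eqref{eq:bern}, each of the $e^{o(V)}$ near types has $\pr(Y_i(s_0)\ge\eta\sqrt V)\le2e^{-cV}$.
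Together with Lemma~\ref{lem:far}, this shows that $\pr(W(s_0)\ge(1+\eta)k(s_0))\to0$.
Lemma~\ref{lem:conc} then gives $\limsup\E W(s_0)/k(s_0)\le1+\eta$.
The process $W/k$ is a submartingale started at one.
This proves the uniform convergence.

Eventually $1\le k\le\E W\le2k$ on $[0,s_0]$.
Lemma~\ref{lem:conc} now gives the bound for $Y$, and also $\|W/k\|_p\le C_p$.
The bound for $U$ follows from~\eqref{eq:brackets} and~\eqref{eq:burk}.

\smallskip
(b) Choose $s<s'<s''<\zeta$.
Since $Ke^{-\alpha_K^2/2s''}\le G(s'')\le C$, the number $\alpha_K$ tends to infinity with $K$, uniformly along the sequence.
Take $\eps$ small and then $K$ large.
For a near type $i>K$, apply~\eqref{eq:bern} with $x=(1-2\eps)\alpha_i$.
It shows that $Y_i$ reaches $-y$ by time $s$ with probability at most $2e^{-\alpha_i^2/2s'}$.
The sum over these types is at most
\[
2G(s'')\exp\Bigl(-\alpha_K^2\Bigl(\frac1{2s'}-\frac1{2s''}\Bigr)\Bigr),
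\]
which is uniformly small for large $K$.
Lemma~\ref{lem:far} handles the far types.

\smallskip
(c) We first show that, for every fixed $y>0$,
\begin{equation}\label{eq:crowd}
\sum_i\pr(Y_i(s)>y)\to\infty .
\end{equation}
We use Kolmogorov's lower exponential inequality~\cite[Lemma 8.1]{LT91}.
For $\eta>0$, it provides $K_0,\eps_0>0$ with the following property.
A sum of independent centered variables, each bounded by $b$ and with total variance $v$, exceeds $x$ with probability at least $e^{-(1+\eta)x^2/2v}$ whenever $K_0\sqrt v\le x\le\eps_0v/b$.

Choose $\zeta<s'<s$, and take $\eta$ and then $\eps$ small.
We may assume that $y$ is large.
For a near type, the inequality applies with $x=\alpha_i+y$ and gives
\[
\pr(Y_i(s)>y)\ge\exp\Bigl(-\frac{(1+\eta)e^\eps(\alpha_i+y)^2}{2s}\Bigr)\ge c_y\,e^{-\alpha_i^2/2s'} .
\]
Now $G(s')\to\infty$, and far types contribute $o(1)$ to it.
This proves~\eqref{eq:crowd}.

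Put $Q(j)=\sum_i\pr(R_i(s)\ge j)$, $k=k(s)$ and $q=k/m$.
For $k\le j\le m_i$,
\[
\frac{\pr(R_i(s)=j+1)}{\pr(R_i(s)=j)}=\frac{(m_i-j)q}{(j+1)(1-q)}\le\frac{k-jq}{j-jq}\le\frac kj .
\]
Hence $Q(j+1)\le Q(j)/(1+y/\sqrt V)$ whenever $j\ge k(1+y/\sqrt V)$.
Let $j_*$ be the first integer with $Q(j_*)\le1$.
By~\eqref{eq:crowd}, $(j_*-k)/\sqrt V\to\infty$.
The union bound and independence give $\pr(W(s)\ge j)\le Q(j)$ and $\pr(W(s)<j)\le e^{-Q(j)}$.
So for all fixed $x,y>0$,
\[
\limsup\ \pr\bigl(|W(s)-j_*|>x\sqrt V+2\bigr)\le e^{-xy}+\exp(-e^{xy}).
\]
Let $y\to\infty$.
Then $Y(s)$ minus a deterministic sequence tends to zero in probability.
The moment bounds in (a) allow us to center at the mean and give convergence in $L^2$.

\smallskip
(d) Take $\eps=1/2$ and $a_*=\min(1,a_2/2)>0$.
Eventually $\alpha_i\ge a_*$ for all $i\ge2$.
Suppose that the following hold on $[0,s]$: $|Y_1|<a_*/4$, every near type $i\ge2$ has $|Y_i-Y_i(0)|<\alpha_i/4$, and the event in Lemma~\ref{lem:far} fails.
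Then type $1$ is the unique leader throughout, so $A(s)=0$.
By~\eqref{eq:bern},
\[
\pr(A(s)>0)\le2e^{-a_*^2/(48(s+\vt))}+2\sum_{i\ge2}e^{-\alpha_i^2/(48(s+\vt))}+e^{-ck(s)}\le Ce^{-c/(s+\vt)}
\]
for $s\le\delta$.
In the last step we took $\delta$ small.
We bounded half of each exponent using $\alpha_i\ge a_*$, and summed the other half using $\zeta>0$.

Decrease $\delta$ so that this probability is eventually at most $1/2$.
Then $(\E A(s))^2\le2\var A(s)$, so (a) gives $\|A(s)\|_{2p}\le C$.
H\"older's inequality completes the proof.
\end{proof}

\begin{lem}[Functional limit]\label{lem:fclt}
Let $I=\{i:a_i<\infty\}$. Then $((Y_i)_{i\in I},U,Y)\Longrightarrow((X_i)_{i\in I},\beta,M)$.
The convergence is locally uniform on $[0,\infty)$ for each $Y_i$ and for $U$, and on $[0,\zeta)$ for $Y$.
\end{lem}

\begin{proof}
For $i\in I$ we have $Y_i(0)\to-a_i$.
The jumps of $Y_i$ and $U$ vanish uniformly on compact intervals.
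By Lemma~\ref{lem:max}(a), the brackets in~\eqref{eq:brackets} converge to $s$.
The martingale invariance principle~\cite[Theorem 7.1.4]{EK86} shows that $Y_i-Y_i(0)$ and $U$ each converge to a Brownian motion.
The limits of the $Y_i$ are independent.

Let $((X_i),\beta')$ be a joint subsequential limit.
Second moments are bounded, so all its coordinates are martingales in their joint filtration.
By L\'evy's characterization, $(X_i)$ and $\beta'$ are Brownian motions of that filtration.

For each fixed $i\notin I$, we have $Y_i(0)\to-\infty$.
So $\sup_{u\le s}Y_i(u)\to-\infty$ in probability by~\eqref{eq:bern}.
With Lemma~\ref{lem:max}(b) and $Y\ge Y_1$, this shows that $Y$ converges jointly to $M$ on $[0,\zeta)$.
Since $Y-U$ is nondecreasing, so is $M-\beta'$.
Thus $\beta-\beta'=(M-\beta')-L$ is a continuous martingale of finite variation on $[0,\zeta)$, and it vanishes.
The increments of $\beta'$ after $\zeta$ are independent of the past up to $\zeta$.
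This identifies the joint law of $\beta'$ and $(X_i|_{[0,\zeta)})$, which is the sense in which joint convergence is asserted and used.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}(a)}\label{ssec:proofa}
First let $\theta=\infty$.
Then $\E S(0)/V=(m+\Delta)/V\to\sigma^2$.
Lemma~\ref{lem:conc} gives $\|S(0)-\E S(0)\|_p=O(\sqrt m)=o(\sqrt V)$.
Lemma~\ref{lem:late} with $s=0$ proves the claim.

Now let $\theta<\infty$ and fix $s_0>0$.
By Lemma~\ref{lem:max}(a), $\E A(s)=\E Y(s)=o(\sqrt V)$ uniformly on $[0,s_0]$.
Take expectations in~\eqref{eq:stopped}, using Lemma~\ref{lem:max}(d) near zero if $\theta=0$.
We obtain
\[
\frac{\E S(s_0)}V=\frac{\Delta+k(s_0)}V+o(1)\longrightarrow\sigma^2+\frac1{s_0+\theta}.
\]
Put $\bar A=A-\E A=Y-\E Y-U$.
Centering~\eqref{eq:stopped} gives
\begin{equation}\label{eq:centered}
\frac{T-\E T}{\sqrt V}=\int_0^{s_0}\frac{\bar A(s)}{(s+\vt)^2}\,ds-\frac{U(s_0)}{s_0+\vt}+\Xi(s_0)+\frac{S(s_0)-\E S(s_0)}{\sqrt V}.
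\end{equation}
By parts (a) and (d) of Lemma~\ref{lem:max}, the integrand is bounded in every $L^p$, uniformly on $[0,s_0]$.
With Lemmas~\ref{lem:conc} and~\ref{lem:late}, all four terms are bounded in every $L^p$.
It remains to prove convergence in law.

Small neighborhoods of $0$ and $\zeta$ contribute uniformly little to the integral.
For $s<\zeta$, Lemma~\ref{lem:fclt} applies.
There $\E Y(s)\to\E M(s)$, because $Y(s)$ converges in law and has bounded variance.
This convergence is locally uniform, since $\E Y$ is monotone and $\E M$ is continuous.
For $s>\zeta$, Lemma~\ref{lem:max}(c) and dominated convergence let us replace $\bar A$ by $-U$.
By Lemma~\ref{lem:late}, the sum of the first three terms in~\eqref{eq:centered} converges in law to
\[
\int_0^{s_0}\frac{\bar L(s)}{(s+\theta)^2}\,ds-\frac{\beta(s_0)}{s_0+\theta}+\Bigl(\sigma^2+\frac1{s_0+\theta}\Bigr)^{1/2}Z .
\]
As $s_0\to\infty$, this tends to $\Gamma+\sigma Z$ in $L^2$.
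By Lemma~\ref{lem:conc}, the last term in~\eqref{eq:centered} eventually has $L^2$ norm at most $2C_2/\sqrt{s_0}$.
Letting $s_0\to\infty$ finishes the proof.\qed

\section{Compactness and Proof of Theorem~\ref{thm:all}}\label{sec:compact}

\subsection{Extracting a profile}

\begin{lem}\label{lem:extract}
If $V\ge h+\Delta$ and $V\to\infty$, then some subsequence has a profile at scale $V$.
If $V=h+\Delta$, then $\Gamma+\sigma Z$ is nondegenerate for this profile.
\end{lem}

\begin{proof}
Pass to a subsequence along which $V/m$, $\Delta/V$, each $\sqrt Vd_i$, and $G(s)$ for each rational $s>0$ converge in $[0,\infty]$.
Since $G$ is nondecreasing, this defines $\zeta$.
Fatou's lemma gives $\sum_ie^{-a_i^2/2s}<\infty$ for $s<\zeta$.
If $\theta=0$, then eventually $h\le V<m$, and the definition of $h$ gives $G(1)\le3/2$.
Thus $\zeta\ge1$ and $a_2>0$.
The triple is therefore admissible.

Let $V=h+\Delta$.
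Only the case $\sigma=0$ needs an argument.
Then $h/V\to1$, so $\theta\le1$ and eventually $G(2)\ge3/2$.
If $\zeta<\infty$, the increments of $\beta$ after $\zeta$ give $\Gamma$ an independent nondegenerate Gaussian summand.

Suppose $\zeta=\infty$.
The bound $1/2\le G(2)-1\le G(4)e^{-Vd_2^2/8}$ shows that $a_2<\infty$.
Up to an additive constant, $\Gamma$ equals $\int_0^\infty dL/(s+\theta)\ge L(1)/(1+\theta)$.
So it suffices to show that $L(1)$ is unbounded.
Change the measure by the density $e^{-\lambda\beta(1)-\lambda^2/2}$, where $\lambda>0$.
Under the new measure, $\tilde B_i=B_i+\lambda\int\ind_{\{X_i=M\}}ds$ and $\tilde\beta(s)=\beta(s)+\lambda s$ are Brownian motions on $[0,1]$.
Since $M\ge(X_1+X_2)/2$,
\[
L(1)\ge\frac\lambda2+\frac{\tilde B_1(1)+\tilde B_2(1)-a_2}2-\tilde\beta(1).
\]
The two measures are equivalent and $\lambda$ is arbitrary.
Hence $L(1)$ is unbounded.
\end{proof}

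\begin{proof}[Proof of~\eqref{eq:varorder} and Theorem~\ref{thm:class}(b)]
Let $\rho=(1+\var T)/(1+h+\Delta)$.
Suppose $\rho\to\infty$ along some sequence, and take $V=\sqrt\rho\,(1+h+\Delta)$.
Lemma~\ref{lem:extract} and Theorem~\ref{thm:class}(a) give $\var T=O(V)$ along a subsequence, a contradiction.
Suppose instead that $\rho\to0$.
Then $V=h+\Delta\to\infty$, and the same results give $\var T\asymp V$ along a subsequence.
This is again a contradiction, so~\eqref{eq:varorder} holds.
In particular, $\var T\to\infty$ forces $h+\Delta\to\infty$, and (b) follows from Lemma~\ref{lem:extract}.
\end{proof}

\subsection{Brownian systems as limits of decks}

\begin{lem}\label{lem:brown}
Let $(\theta,a,\zeta)$ be admissible.
For $\nu\ge1$, let $\theta_\nu\in(0,\infty)$, and let $a^\nu$ have finitely many, but at least two, finite entries.
Suppose that $\theta_\nu\to\theta$ and $a_i^\nu\to a_i$ for each $i$.
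Suppose also that $\sum_ie^{-(a_i^\nu)^2/2s}$ is bounded for $s<\zeta$ and tends to infinity for $s>\zeta$.
Then some sequence of decks has profile $(\theta,a,\zeta,0)$, and $\Gamma(\theta_\nu,a^\nu,\infty)\to\Gamma(\theta,a,\zeta)$ in every $\mathcal W_p$.
\end{lem}

\begin{proof}
Fix $\nu$.
Take $m=\lfloor V/\theta_\nu\rfloor$ and $m_i=\lfloor m\exp(-a_i^\nu/\sqrt V)\rfloor$ for the finite entries.
By~\eqref{eq:crude}, these decks have profile $(\theta_\nu,a^\nu,\infty,0)$ as $V\to\infty$.
By Theorem~\ref{thm:class}(a), we can choose $V=V_\nu\ge\nu$ so that each of
\[
|V/m-\theta_\nu|,\qquad\frac\Delta V,\qquad\max_{i\le n}|Vd_i^2-(a_i^\nu)^2|,\qquad
\mathcal W_\nu\Bigl(\frac{T-\E T}{\sqrt V},\Gamma(\theta_\nu,a^\nu,\infty)\Bigr)
\]
is at most $1/\nu$.
The chosen decks have profile $(\theta,a,\zeta,0)$.
Apply Theorem~\ref{thm:class}(a) to them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(c)]
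Choose $\zeta_\nu\in(0,\infty)$ with $\zeta_\nu\to\zeta$, and let $\theta_\nu=\theta+1/\nu$.
Let $a^\nu$ consist of those $a_i$ with $i\le\nu$ and $a_i\le\nu$, followed by $\lceil e^{\nu^2/2\zeta_\nu}\rceil$ copies of $\nu$.
Lemma~\ref{lem:brown} gives decks with profile $(\theta,a,\zeta,0)$.
Here $m\to\infty$ because $\theta<\infty$.

If $\sigma>0$, add new types with one card each until $\Delta$ first reaches $\sigma^2V$.
By~\eqref{eq:S}, each addition raises $\E T$ by at most one, and repeated additions raise it without bound.
Thus $\Delta/V\to\sigma^2$.
By Lemma~\ref{lem:count} with $J=1$, at most $me^{CV}$ types were added.
They contribute at most $me^{CV-V\log^2m/2s}=o(1)$ to $G(s)$.
So $\theta$, $a$ and $\zeta$ are unchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}
It remains to prove~\eqref{eq:approx}.
Take $V=h+\Delta\asymp\var T$.
By Theorem~\ref{thm:class}(b), it is enough to treat a sequence with a profile at this scale.
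Brownian scaling and integration by parts give
\[
\frac{\Lambda-\E\Lambda}{\sqrt V}\overset d=\Gamma\bigl(V/m,(\sqrt Vd_i)_i,\infty\bigr).
\]
By Lemma~\ref{lem:brown}, $(\Lambda-\E\Lambda+\sqrt\Delta Z)/\sqrt V$ converges in $\mathcal W_p$ to $\Gamma(\theta,a,\zeta)+\sigma Z$.
By Theorem~\ref{thm:class}(a), so does $(T-\E T)/\sqrt V$.\qed

\section{Fixed Number of Types and Proof of Theorem~\ref{thm:fixed}}\label{sec:fixed}

\subsection{Joint convergence}
Take $V=m$.
By~\eqref{eq:crude}, the decks have a profile with $\theta=1$, $a_1=\dots=a_n=0$, $\zeta=\infty$ and $\sigma=0$.

Let $W_j$ be the largest count when $j$ cards remain, so that $S_{n,m}-m=\sum_{j=1}^{nm}(W_j-j/n)/j$.
The clock time spent with $j$ cards is $\xi_j/j$.
Here the $\xi_j$ are independent $\mathrm{Exp}(1)$ variables, independent of the order of the deck.
With $\bar Y=n^{-1}\sum_iY_i$, we get
\[
\sqrt m\int_0^\infty\frac{Y(s)-\bar Y(s)}{(1+s)^2}\,ds-(S_{n,m}-m)=\sum_{j=1}^{nm}\frac{W_j-j/n}{j}\,(\xi_j-1).
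\]
Summing the $n$ hypergeometric variances gives $\E(W_j-j/n)^2\le j$.
So the right side has second moment at most $\mathcal H_{nm}=o(m)$.

By~\eqref{eq:brackets}, the $L^2$ norms of $Y(s)$, $\bar Y(s)$ and $U(s)$ are at most $\sqrt{ns}$.
Hence the last integral and the one in~\eqref{eq:tanaka} can be truncated uniformly in $m$.
Lemma~\ref{lem:fclt} gives the joint limit.
The same bounds give convergence of the mean score, and Theorem~\ref{thm:class}(a) gives the higher moments.

\subsection{Bridges}\label{ssec:bridge}
Let $X=x+B$ be Brownian motion in $\R^n$, and let $L^x=M-M(0)-\beta$ be its lead local time.
There are no triple ties at positive times.
The occupation formula therefore gives
\begin{equation}\label{eq:occ}
L^x(s)=\lim_{\eps\downarrow0}\frac1{2\eps}\int_0^s\ind\{\text{the two largest coordinates of }X(u)\text{ differ by at most }\eps\}\,du .
\end{equation}
This formula also defines the lead local time of a bridge.
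It is invariant under time reversal.
It depends only on the projection of the path onto $\mathsf H=\{x\in\R^n:\sum_ix_i=0\}$.

The path $(1-u)X(u/(1-u))$, $0\le u<1$, is a Brownian bridge from $x$ to $0$.
Changing variables in~\eqref{eq:occ} shows that its total lead local time is
\[
\Lambda^x:=\int_0^\infty\frac{dL^x(s)}{1+s}=\int_0^\infty\frac{L^x(s)}{(1+s)^2}\,ds .
\]
The case $x=0$ is the bridge description of $\Lambda_n$.
By scaling and reversal, a bridge of duration $t$ from $0$ to $x$ has total lead local time distributed as $\sqrt t\,\Lambda^{x/\sqrt t}$.

We will use two further facts:
\begin{equation}\label{eq:cont}
\E\Lambda^x\le\E\Lambda_n,\qquad\Lambda^x\to\Lambda_n\text{ in }L^2\text{ as }x\to0 .
\end{equation}
The first holds because $\E L^x(s)=\E\max_i(x_i+B_i(s))-\max_ix_i\le\E\max_iB_i(s)$.
For the second, the indicators in~\eqref{eq:MBL} converge almost everywhere as $x\to0$.
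So $L^x(s)\to L^0(s)$ in $L^2$, and $\|L^x(s)\|_2\le C\sqrt s$ allows dominated convergence.

\subsection{The upper tail}\label{ssec:tail}
Now let $X$ be standard Brownian motion in $\mathsf H$.
Put $d=n-1$, $v=d/n$ and $q(x)=\max_ix_i$.
Then $|\nabla q|^2=v$ almost everywhere on $\mathsf H$.
Thus $q(X)-L$ is a Brownian motion with variance parameter $v$.
The simplex $\{q\le1\}$ has volume $\sqrt n\,n^d/d!$, so
\begin{equation}\label{eq:simplex}
\int_{\mathsf H}e^{-\lambda q}\,dx=\sqrt n\,(n/\lambda)^d,\qquad\re\lambda>0 .
\end{equation}

Let $z=1+i\omega$ with $\omega\in\R$, and define $K_tf(x)=\E_x[e^{zL(t)}f(X(t))]$.
Its kernel $K_t(x,y)$ is the Gaussian kernel times the bridge expectation of $e^{zL(t)}$.
It is symmetric in $x$ and $y$.
It is finite, because $L$ is at most a sum of one-dimensional local times, which have Gaussian tails.
The Revuz measure of $L$ is $\mu=\frac12\operatorname{div}\nabla q$, a multiple of surface measure on finitely many pieces of hyperplanes.
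By the Feynman--Kac formula for such measures~\cite{AM91}, $K_t$ is the semigroup on $L^2(\mathsf H)$ of the closed sectorial form
\[
\frac12\int|\nabla f|^2\,dx-z\int|f|^2\,d\mu,\qquad f\in H^1(\mathsf H).
\]
The formula extends from real to complex $z$ by analyticity.

Let $\varphi_z=e^{-zq}$.
Since $q(X)-L$ is a Brownian motion, $K_t\varphi_z=e^{z^2vt/2}\varphi_z$.
By symmetry, $K_t$ preserves the space $\mathcal N=\{f:\int f\varphi_z\,dx=0\}$.
Let $f\in\mathcal N$ and $f_t=e^{-vt/2}K_tf$.
Since $\re z=1$, integration by parts gives
\[
\frac d{dt}\|f_t\|_2^2=-\int|\nabla f_t|^2+2\int|f_t|^2\,d\mu-v\|f_t\|_2^2=-\int|\nabla(f_t/\varphi_1)|^2\varphi_1^2\,dx .
\]
The finite measure $\varphi_1^2\,dx$ is log-concave, so it satisfies a Poincar\'e inequality~\cite{Bob99}.
Hence the last integral is at least $c\operatorname{dist}(f_t,\mathbb C\varphi_1)^2$.
Since $f_t$ is orthogonal to $\overline{\varphi_z}$, \eqref{eq:simplex} gives
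\[
\operatorname{dist}(f_t,\mathbb C\varphi_1)^2\ge\frac{|\int\varphi_1\varphi_z|^2}{\|\varphi_1\|_2^4}\,\|f_t\|_2^2=(1+\omega^2/4)^{-d}\|f_t\|_2^2 .
\]
Thus $\|f_t\|_2\le e^{-ct}\|f\|_2$, with $c>0$ uniform for bounded $\omega$.

Take $g=K_1(0,\cdot)$.
Its squared $L^2$ norm is at most the value of $K_2(0,0)$ for $z=1$.
Also $\int g\varphi_z=e^{z^2v/2}$ and $K_{t+2}(0,0)=\int g\,K_tg$.
Split $g$ into a multiple of $\varphi_z$ and an element of $\mathcal N$.
This gives $K_t(0,0)=e^{z^2vt/2}/\int\varphi_z^2+O(e^{(v/2-c)t})$ as $t\to\infty$.
Equivalently, uniformly for bounded $\omega$,
\[
\E e^{z\sqrt t\Lambda_n}=b_t\bigl(z^de^{z^2vt/2}+O(e^{(v/2-c)t})\bigr),\qquad
b_t:=\frac{(2\pi t)^{d/2}(2/n)^d}{\sqrt n}.
\]

Define a finite measure on $\R$ by
\[
\nu_t(dl)=\sqrt{2\pi vt}\;b_t^{-1}e^{-vt/2}\,\E\bigl[e^{\sqrt t\Lambda_n};\ \sqrt t\Lambda_n-vt\in dl\bigr].
\]
Its Fourier transform is $\sqrt{2\pi vt}\,(1+i\omega)^de^{-\omega^2vt/2}+o(1)$, locally uniformly in $\omega$.
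By Fourier inversion, $\int f\,d\nu_t\to\int f\,dl$ for each continuous integrable $f$ with compactly supported Fourier transform.
Hence $\nu_t$ converges vaguely to Lebesgue measure~\cite[Section 10.2]{Bre68}.
Testing against translates of one nonnegative such $f$ shows that unit intervals have uniformly bounded mass.
Therefore $\int_{(0,\infty)}e^{-l}\,\nu_t(dl)\to1$.
This says that
\[
\pr(\Lambda_n>v\sqrt t)\sim b_t\,(2\pi vt)^{-1/2}e^{-vt/2}.
\]
Setting $x=v\sqrt t$ gives~\eqref{eq:tail}.\qed

\section{Three Types and Proof of Theorem~\ref{thm:three}}\label{sec:three}

Fix $\gamma=\cos\psi$ with $0<\psi<\pi/2$ and $\psi\ne\pi/6$.
Then $\cos3\psi=4\gamma^3-3\gamma\ne0$.
Let
\[
\mm(x):=\int_0^\infty e^{-u^2/2-xu}\,du=\sqrt{2\pi}\,e^{x^2/2}\Phi(-x)
\]
be the Mills ratio.
We will compute
\begin{equation}\label{eq:gdef}
g:=-\int_0^\infty e^{-t/2}\bigl(1-\E e^{-\gamma\sqrt{2t}\Lambda_3}\bigr)\frac{dt}{2t}
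=-\gamma\int_0^\infty\mm(\gamma x)\pr(\sqrt2\Lambda_3>x)\,dx,
\end{equation}
and then invert this transform.
The second equality follows from $t=u^2$ and Fubini's theorem.

\subsection{A functional equation}
Put $\alpha=\pi/3$.
Start a Brownian motion at the origin of the plane $\mathsf H$, and sort its three coordinates.
The sorted process $X^\downarrow$ is a normally reflected Brownian motion in a wedge of angle $\alpha$.
Place the wall where the top two coordinates agree at polar angle $0$, and the other wall at angle $\alpha$.
Then $dX^\downarrow=dB+(0,1)\,d\ell+(\sin\alpha,-\cos\alpha)\,d\ell'$ for a planar Brownian motion $B$.
By~\eqref{eq:occ}, $\ell=\sqrt2L$.
For $\re\lambda>0$, define
\[
F(\lambda)=\E\int_0^\infty e^{-t/2-\gamma\ell_t-\lambda|X^\downarrow_t|}\,d\ell_t .
\]
Define $F_1$ in the same way, with $d\ell'_t$ in place of $d\ell_t$.
Both functions are bounded and analytic.

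Apply It\^o's formula to $\exp(-t/2-\gamma\ell_t-(\cos z,\sin z)\cdot X_t^\downarrow)$.
For $-\pi/6<\re z<\pi/2$, its modulus is at most $e^{-t/2}$.
The $dt$ terms cancel, so
\[
(\gamma+\sin z)F(\cos z)+\sin(\alpha-z)F_1(\cos(z-\alpha))=1 .
\]
Add the equations for $z=\alpha+w$ and $z=\alpha-w$.
The function $F_1$ drops out:
\begin{equation}\label{eq:FE}
\sum_{z=\alpha\pm w}(\gamma+\sin z)F(\cos z)=2,\qquad|\re w|<\pi/6 .
\end{equation}

The number $g$ appears in the expansion of $F$ at infinity.
At radius $r$, the density of $X_t^\downarrow$ is $(\alpha t)^{-1}e^{-r^2/2t}$.
Condition on $X_t^\downarrow$ and use~\eqref{eq:occ}.
With $x_r$ the point at radius $r$ on the first wall, this gives
\[
F(\lambda)=\frac1\alpha\int_0^\infty e^{-\lambda r}\int_0^\infty e^{-t/2-r^2/2t}\,\E\exp\bigl(-\gamma\sqrt{2t}\,\Lambda^{x_r/\sqrt t}\bigr)\frac{dt}{2t}\,dr .
\]
If the expectation is replaced by one, the inner integral is the Bessel function $K_0(r)$.
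By~\eqref{eq:cont}, the expectation differs from one by at most $C\sqrt t$, and it converges as $r\to0$.
So the inner integral equals $K_0(r)$ plus a bounded function that tends to $g$ as $r\to0$.
Since $\int_0^\infty e^{-r\cosh y}K_0(r)\,dr=y/\sinh y$, we obtain
\begin{equation}\label{eq:Finf}
F(\cosh y)=\frac6\pi\,e^{-y}\bigl(y+g+o(1)\bigr),\qquad y\to+\infty .
\end{equation}

\subsection{Solving the equation}
Let
\[
P(\lambda)=(4\lambda^2-1)+\frac{4\gamma}{\sqrt3}\,\lambda-\frac{4\gamma^2}3 .
\]
Insert its three terms in place of $F$ on the left side of~\eqref{eq:FE}.
They give, in order,
\[
2\gamma-2\gamma\cos2w,\qquad2\gamma\cos2w+\frac{4\gamma^2}{\sqrt3}\cos w,\qquad-\frac{8\gamma^3}3-\frac{4\gamma^2}{\sqrt3}\cos w .
\]
The total is the constant $-\frac23\cos3\psi$.
Hence the function
\[
\Psi(z):=P(\cos z)+\tfrac13\cos(3\psi)\,F(\cos z)
\]
satisfies
\begin{equation}\label{eq:hom}
(\gamma+\sin(\alpha+w))\Psi(\alpha+w)=-(\gamma+\sin(\alpha-w))\Psi(\alpha-w).
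\end{equation}
It is even and analytic on $|\re z|<\pi/2$, where it is $O(e^{2|\im z|})$.
Taking $w=0$ shows that $\Psi(\pm\alpha)=0$.

We compare $\Psi$ with an explicit function.
Set
\[
\Psi_0(z):=\exp\int_\R\kappa(\tau)(1-\cosh z\tau)\,d\tau,\qquad
\kappa(\tau):=\frac{\cosh\psi\tau}{2\tau\sinh(\pi\tau)\cosh(\pi\tau/6)} .
\]
This function is even, analytic and zero-free on $|\re z|<2\pi/3$.
The classical integral $\int_\R\sinh(b\tau)/\sinh(\pi\tau)\,d\tau=\tan(b/2)$, $|b|<\pi$, gives
\[
\log\frac{\sin((c+w)/2)}{\sin((c-w)/2)}=\int_\R\frac{\sinh((\pi-c)\tau)\sinh(w\tau)}{\tau\sinh\pi\tau}\,d\tau
\]
for $0<c<2\pi$ and small real $w$.
To check this, differentiate in $w$.
Also $\gamma+\sin(\alpha+w)=2\prod_{c=5\pi/6\pm\psi}\sin((c+w)/2)$.
Adding the formulas for these two values of $c$ yields
\[
\log\frac{\gamma+\sin(\alpha+w)}{\gamma+\sin(\alpha-w)}
=\int_\R2\kappa(\tau)\sinh(\alpha\tau)\sinh(w\tau)\,d\tau
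=\log\frac{\Psi_0(\alpha-w)}{\Psi_0(\alpha+w)} .
\]
So $\cos(3z/2)\Psi_0(z)$ also satisfies~\eqref{eq:hom}.

Next let $y=\im z\to+\infty$ with $|\re z|\le\alpha$.
Write $\log\Psi_0(z)$ as the principal value of $\int_\R\kappa(\tau)(1-e^{z\tau})\,d\tau$.
Passing above the pole at $0$ produces the term $-iz/2$.
The integral of $\kappa$ along the new contour is a constant $C_0$.
In the integral of $-\kappa(\tau)e^{z\tau}$, move the contour to $\im\tau=7/2$.
It crosses simple poles at $i$ and $2i$ and a double pole at $3i$.
Their residues give
\begin{equation}\label{eq:exp}
\log\Psi_0(z)=-\frac{iz}2+C_0+c_1e^{iz}+c_2e^{2iz}+c_3(z)e^{3iz}+O(e^{-7y/2}),
\end{equation}
where
\[
c_1=\frac{2\gamma}{\sqrt3},\qquad c_2=1-2\gamma^2,\qquad
c_3(z)=\frac2\pi\Bigl(\psi\sin3\psi+\bigl(\tfrac13-iz\bigr)\cos3\psi\Bigr).
\]

Consider the ratio $\Psi(z)/(\cos(3z/2)\Psi_0(z))$.
It is analytic on $|\re z|<\pi/2$, because $\Psi(\pm\alpha)=0$.
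It is even and invariant under $z\mapsto2\alpha-z$, so it extends to an entire function of period $2\alpha$.
By~\eqref{eq:exp}, it is bounded on $|\re z|\le\alpha$.
Liouville's theorem shows that it is constant.
Since $\Psi(iy)\sim e^{2y}$, we conclude that
\[
\Psi(iy)=e^{2y}(1+e^{-3y})\exp\bigl(c_1e^{-y}+c_2e^{-2y}+c_3(iy)e^{-3y}+O(e^{-7y/2})\bigr).
\]
On the other hand, \eqref{eq:Finf} and the definition of $\Psi$ give
\[
\Psi(iy)=e^{2y}+c_1e^y+1-\frac{4\gamma^2}3+\Bigl(c_1+\frac2\pi(y+g)\cos3\psi+o(1)\Bigr)e^{-y}.
\]
The terms in $e^{2y}$, $e^y$, $1$ and $ye^{-y}$ agree in the two expansions.
Comparing the terms in $e^{-y}$ gives
\[
c_1+\frac2\pi\,g\cos3\psi=1+c_1c_2+\frac{c_1^3}6+c_3(0).
\]
Therefore
\begin{equation}\label{eq:g}
g=\frac13+\frac1{\cos3\psi}\Bigl(\psi\sin3\psi+\frac\pi2-\frac{16\pi}{9\sqrt3}\,\gamma^3\Bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:three}}
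The formula for $\pr(\Lambda_3>x)$ is equivalent to $\pr(\sqrt2\Lambda_3>x)=f(x)$, where
\[
f(x):=e^{-x^2/2}\Bigl(1+\frac x3\bigl(\mm(-x/2)-\mm(x)\bigr)\Bigr).
\]
We compute the transform~\eqref{eq:gdef} of $f$.
For $b=\cos\chi$ with $0\le\chi<\pi$, a Gaussian integral over a quadrant gives $\int_0^\infty e^{-x^2/2}\mm(bx)\,dx=\chi/\sin\chi$.
Differentiate $e^{-x^2/2}\mm(\gamma x)\mm(bx)$ using $\mm'(x)=x\mm(x)-1$, and integrate over $(0,\infty)$.
This gives
\[
\int_0^\infty xe^{-x^2/2}\mm(\gamma x)\mm(bx)\,dx=\frac{\gamma\chi/\sin\chi+b\psi/\sin\psi-\pi/2}{\gamma^2+b^2-1}.
\]
Take $b=-1/2$ and $b=1$, and write $\omega=\psi/\sin\psi$.
Then
\[
\int_0^\infty\mm(\gamma x)f(x)\,dx=\omega+\frac{4\pi\gamma/(3\sqrt3)-\omega/2-\pi/2}{3(\gamma^2-3/4)}-\frac{\gamma+\omega-\pi/2}{3\gamma^2}.
\]
Use $\cos3\psi=\gamma(4\gamma^2-3)$ and $\sin3\psi=(4\gamma^2-1)\sin\psi$.
The right side equals $-g/\gamma$, with $g$ as in~\eqref{eq:g}.

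Let $\mathcal D$ be the Laplace transform of the integrable function $f(x)-\pr(\sqrt2\Lambda_3>x)$.
We have shown that $\int_0^\infty e^{-u^2/2\gamma^2}\mathcal D(u)\,du=0$ for all $\gamma$ in an interval.
This integral is itself a Laplace transform in the variable $\gamma^{-2}$.
Uniqueness of Laplace transforms, used twice, gives $f(x)=\pr(\sqrt2\Lambda_3>x)$ for almost every $x$.
Right continuity extends this to all $x\ge0$.

The law of $\Lambda_3$ has no atoms, so Theorem~\ref{thm:fixed} gives the stated limit of the tail probabilities.
Integrating the tail gives $\E\Lambda_3=3\sqrt\pi/4$ and $\E\Lambda_3^2=1+16\pi/(27\sqrt3)$.
Convergence of moments gives the variance limit.\qed

\end{document}
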